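\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lee}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Nov}{\operatorname{rk}\operatorname{Nov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Fixed points on locally conformal symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chantraine and Sackel bounded the number of non-degenerate fixed points of a $C^0$-small Hamiltonian isotopy of a closed locally conformal symplectic (LCS) manifold from below by the rank of Novikov homology. We find the optimal bound without the smallness hypothesis. On every closed connected almost symplectic manifold $M$ of dimension at least four, and for every non-zero Lee class, we construct an LCS structure and a Hamiltonian diffeomorphism with exactly $|\chi(M)|$ fixed points, all non-degenerate. Thus the LCS analogue of the Arnold conjecture is false in each of these dimensions, and only the Lefschetz bound survives in general. In the other direction, we prove the Novikov bound for all Hamiltonian isotopies when the Lee class is dual to a fillable hypersurface.
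\end{abstract}

\maketitle

\section{Introduction.}

Functions on a locally conformal symplectic (LCS) manifold generate flows, and one may ask whether these flows obey an Arnold conjecture. This paper answers that question. An LCS structure is a closed non-degenerate $2$-form with values in a flat oriented line bundle. We trivialise the bundle and use the following description.

\begin{dfn}
An \textbf{LCS structure} on $M$ consists of a closed $1$-form $\eta$ and a non-degenerate $2$-form $\omega$ with $d_\eta\omega=0$, where $d_\eta=d+\eta\wedge$. Its \textbf{Lee class} is $\lee=[\eta]$, and it is \textbf{exact} if $\omega=d_\eta\lambda$ for some $\lambda$. A time-dependent function $H_t$ generates a \textbf{Hamiltonian isotopy} $\phi_t$, $t\in[0,1]$, by $\iota_{X_{H_t}}\omega=-d_\eta H_t$. We write $\Fix_0(\phi)$ for the set of fixed points $x$ of $\phi_1$ such that $\lee$ vanishes on the loop $t\mapsto\phi_t(x)$.
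\end{dfn}

Let $\Nov(\lee)$ be the sum of the rational Novikov Betti numbers of $(M,\lee)$. Chantraine and Sackel constructed a product $M\boxplus M$ of LCS manifolds, and combined it with the Lagrangian intersection theorem of Chantraine and Murphy \cite{CM} to prove the following.

\begin{thm}[{\cite[Theorem 1.10]{CS}}]\label{thm:CS}
If $\phi_t$ is a $C^0$-small Hamiltonian isotopy of a closed LCS manifold and the fixed points of $\phi_1$ are non-degenerate, then $\#\Fix(\phi_1)\geq\Nov(\lee)$.
\end{thm}

For $\lee=0$ the smallness hypothesis can be dropped: this is the homological Arnold conjecture, proved in \cite{FO,LT}. Our main theorem shows that for $\lee\neq0$ the opposite extreme occurs.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $2n\geq4$, let $\omega_0$ be a non-degenerate $2$-form on $M$, and let $\lee\in H^1(M;\R)$ be non-zero. There is an exact LCS structure with Lee class $\lee$, homotopic to $\omega_0$ through non-degenerate forms, which admits:
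\begin{enumerate}
\item a Hamiltonian isotopy whose time-one map has exactly $|\chi(M)|$ fixed points, all non-degenerate;
\item if $\chi(M)\neq0$, a Hamiltonian isotopy whose time-one map has exactly one fixed point.
\end{enumerate}
\end{thm}

Both counts are optimal, by the Lefschetz theorem. So $|\chi(M)|$ is the best lower bound for non-degenerate fixed points which depends only on $M$, $\lee$ and the homotopy class of $\omega$.

\begin{rem}\label{rem:class}
In (1) one can prescribe the $d_\eta$-cohomology class of the form instead of asking for exactness. Indeed, if $d_\eta\sigma=0$ and $\delta$ is small, then the flow of the same Hamiltonian for $\omega+\delta\sigma$ is $C^1$-close to the original one, so it has the same number of fixed points. Now divide the form and the Hamiltonian by $\delta$.
\end{rem}

\begin{cor}\label{cor:false}
In every dimension $2n\geq4$ there are closed LCS manifolds, with $\Nov(\lee)$ arbitrarily large, which admit Hamiltonian diffeomorphisms without fixed points.
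\end{cor}

\begin{proof}
Let $\Sigma_g$ be a surface of genus $g\geq2$. Blow up $4g-4$ points of $\Sigma_g\times S^2$, and let $M$ be the product of the result with $(S^2)^{n-2}$. Then $\chi(M)=0$. Any non-zero class on $\Sigma_g$ has Novikov rank $2g-2$, and each blow-up adds one to the rank. Hence $\Nov(\lee)=2^{n+1}(g-1)$ for every $\lee\neq0$. Apply Theorem \ref{thm:main}.
\end{proof}

The smallness hypothesis can nevertheless be removed for a natural class of LCS structures.

\begin{dfn}\label{dfn:fillable}
A closed connected LCS manifold is \textbf{fillable} if $\lee$ is a positive multiple of a primitive integral class, Poincar\'e dual to a closed cooriented hypersurface $Y$ with the following property. In a gauge with $\eta=0$ near $Y$, a neighbourhood of $Y$ embeds symplectically in a closed symplectic manifold, which $Y$ divides into a negative side $X_-$ and a positive side $X_+$.
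\end{dfn}

The last property holds if $Y$ is connected, of contact type and strongly fillable, since every closed contact manifold has a symplectic cap \cite{CE,La}.

\begin{thm}\label{thm:fillable}
Let $\phi_t$ be any Hamiltonian isotopy of a fillable LCS manifold. If the points of $\Fix_0(\phi)$ are non-degenerate, then $\#\Fix_0(\phi)\geq\Nov(\lee)$.
\end{thm}

Both behaviours can occur on one manifold with the same formal data (Section \ref{sec:examples}). We do not characterise the LCS structures for which the Novikov bound holds.

Theorem \ref{thm:main} rests on a flexibility statement in contact topology, Theorem \ref{thm:contact}. Morse theory for a slow autonomous Hamiltonian keeps track of the sublevel sets $\{h\leq0\}$ that it induces on contact hypersurfaces. We show that on an overtwisted hypersurface the topology of this set can be changed almost arbitrarily, at constant Euler characteristic, without creating fixed points. The reason is that a rotation of large finite order is the time-one map of many different contact flows.

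\begin{rem}
Allais and Arnaud \cite{AA} exhibit autonomous LCS Hamiltonian flows without periodic orbits. Such examples have vanishing Novikov homology, by Theorem \ref{thm:CS}. Further rigidity results in LCS geometry are due to Currier \cite{Cu} and to Bertelson, Chakravarthy and Sandon \cite{BCS}. The flexibility results closest in spirit to ours are Cant's contactomorphisms without translated points \cite{Ca} and the symplectic examples of Jiao and Yuan \cite{JY}, whose few fixed points are degenerate.

The existence of LCS structures in every formal class is due to Eliashberg--Murphy \cite{EMu} and Bertelson--Meigniez \cite{BM}, and we follow the latter in decomposing $M$ into two solid tori and a cobordism. Trading pairs of handles for round handles is an idea of Asimov \cite{As}. Our overtwisted model thickens the three-dimensional one behind Giroux's criterion \cite{Gi}. The chain of cobordisms in Section \ref{sec:fillable} is borrowed from the study of non-separating contact hypersurfaces \cite{ABW}.
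\end{rem}

\section{LCS geometry and $h$-principles}

Throughout, $n\geq2$. Objects given on a closed set are understood to be defined near it. A change of gauge replaces $(\eta,\omega,H)$ by $(\eta-df,e^f\omega,e^fH)$ and does not affect $X_H$. A \textbf{critical point} of $H$ is a zero of $d_\eta H$.

\subsection{Slow vector fields}
Our manifolds are compact or have periodic ends, and we use metrics with the same periodicity. The following lemma is a form of Yorke's estimate \cite{Yo}.

\begin{lemma}\label{lem:slow}
On such a manifold there is $\delta>0$ with the following property. If a vector field $X$ has $C^1$-norm less than $\delta$ on the unit ball around $x$, and its time-one flow fixes $x$, then $X(x)=0$. If this zero is non-degenerate, so is the fixed point.
\end{lemma}

\begin{proof}
The orbit lies in a chart, in which $\dot x$ has mean zero. Thus $\max|\dot x|\leq\max|\ddot x|\leq C\delta\max|\dot x|$, with $C$ uniform. At a non-degenerate zero the eigenvalues of $DX$ are small and non-zero, so $e^{DX}-1$ is invertible.
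\end{proof}

\subsection{Twisted symplectisations}
Let $(Y,\xi=\ker\alpha)$ be a contact manifold of dimension $2n-1$ with a closed $1$-form $\eta$. We always assume that we are in one of two cases.
\begin{itemize}
\item The \textbf{closed case}: $Y$ is closed and connected.
\item The \textbf{periodic case}: $Y=\R^{2n-1}$, $\eta=0$, and outside a compact set $\alpha$ and all Hamiltonians are invariant under $y\mapsto2y$.
\end{itemize}
The \textbf{twisted symplectisation} is $SY=(\R\times Y,\eta,d_\eta(e^\tau\alpha))$. Let $k=(k_t)$ be a contact Hamiltonian with flow $\psi_t$, and write $\psi_t^*\alpha=e^{g_t}\alpha$. If $\eta=d\vartheta$ locally, the flow of $e^\tau k$ on $SY$ preserves $e^{\tau+\vartheta}\alpha$. It is therefore
\begin{equation}\label{eq:lift}
(\tau,y)\longmapsto\Big(\tau-g_t(y)-\int_{\psi_{[0,t]}(y)}\eta,\ \psi_t(y)\Big).
\end{equation}

\begin{dfn}
We call $k$, or $\psi_t$, \textbf{free} if \eqref{eq:lift} has no fixed point for $t=1$. A function $h\colon Y\to\R$ is \textbf{regular} if $0$ is a regular value.
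\end{dfn}

For $\eta=0$, being free means that $\psi_1$ has no discriminant point. Freeness depends only on $\psi_1$ and on the homotopy class of $\psi_t$ as a path of diffeomorphisms with fixed ends. It does not depend on $\alpha$, and it is preserved by conjugation by diffeomorphisms isotopic to the identity.

If $h$ is regular, then $d_\eta(e^\tau h)=e^\tau(h\,d\tau+dh+h\eta)$ has no zeros. So by Lemma \ref{lem:slow}, $\eps h$ is free for small $\eps>0$, uniformly for $h$ in a compact family.

\begin{lemma}\label{lem:neck}
Let $(k^s)_{s\in\R}$ be a smooth family of free Hamiltonians which is constant for $s\leq0$, for $s\geq1$, and outside a compact subset of $Y$. For all large $L$, the time-one map of $e^\tau k^{\tau/L}$ on $SY$ has no fixed points. Along its orbits, the variation of $\tau$ is bounded independently of $L$.
\end{lemma}

\begin{proof}
The flows of the $e^\tau k^s$ commute with translation in $\tau$. By compactness and periodicity, their time-one maps move every point by at least some $\delta>0$. On a region where $|\tau-sL|$ is bounded, the vector fields of $e^\tau k^{\tau/L}$ and $e^\tau k^s$ differ by $O(1/L)$. Both claims follow from Gr\"onwall's inequality.
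\end{proof}

A \textbf{block} is a compact exact LCS manifold $(P,\eta,d_\eta\lambda)$ whose Liouville field $Z$, defined by $\iota_Zd_\eta\lambda=\lambda$, is transverse to the boundary. A boundary component $Y$ is \textbf{convex} if $Z$ points outwards, and \textbf{concave} otherwise. In a gauge with $\eta(Z)=0$ near $Y$, a collar of $Y$ is a piece of $SY$ with $Z=\partial_\tau$. We complete $P$ by attaching half of $SY$ along each $Y$. A function is \textbf{homogeneous} if it has the form $e^\tau h$ on each end.

\subsection{The $h$-principles}
We use three results on overtwisted contact structures.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 1.6]{BEM}}]\label{thm:BEM}
Let $U$ be a connected, relatively compact open subset of a $(2n-1)$-manifold, and let $B\subset U$ be a ball with an overtwisted contact structure. Let $Q$ be a cube, and let $Q_0$ be $\partial Q$ or $\emptyset$. Consider a family of almost contact structures, parametrised by $Q$, which restrict to the given structure on $B$, and which are genuine near the complement of $U$ and over $Q_0$. This family is homotopic to a family of contact structures, relative to $B$, to the complement of $U$, and to $Q_0$.
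\end{thm}

A single almost contact structure can always be homotoped to be overtwisted on a ball. For $Q=[0,1]$, the theorem and Gray stability turn formal homotopies into isotopies. Let $\lambda_{\mathrm{st}}=\frac12\sum(x_jdy_j-y_jdx_j)$.

\begin{thm}[\cite{CMP}]\label{thm:CMP}
If $(Y,\ker\alpha)$ is overtwisted, then $\ker(\alpha+\lambda_{\mathrm{st}})$ is overtwisted on $Y\times D^2(\rho)$ for large $\rho$.
\end{thm}

\begin{thm}[\cite{BM}]\label{thm:BM}
Let $W$ be a compact connected $2n$-dimensional cobordism between non-empty connected manifolds $Y_-$ and $Y_+$, and let $\eta$ be a closed $1$-form on $W$. Let $\omega_0$ be a non-degenerate $2$-form which makes $W$ an almost symplectic cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, where $\xi_\pm$ are overtwisted contact structures. Then $(W,\eta)$ has a block structure with concave boundary $(Y_-,\xi_-)$ and convex boundary $(Y_+,\xi_+)$, homotopic to $\omega_0$ through almost symplectic cobordism structures with these boundaries.
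\end{thm}

This is the extension over the complement of two solid tori carried out in the proof of \cite[Theorem A]{BM}, where only the overtwistedness of the boundary is used. Its foliated version is \cite[Theorem B]{BM}, and the case $\eta=0$ is \cite[Theorem 1.1]{EMu}.

\section{Free contact isotopies}

In this section $(Y,\xi)$ is overtwisted.

\subsection{Equivalent domains}
A \textbf{domain} is a set $A=\{h\leq0\}$ with $h$ regular. Functions to be compared always agree outside a compact set. In the periodic case, Euler characteristics are compared inside a large ball.

\begin{dfn}
We write $h_0\sim h_1$ if, for all small $\eps>0$, there is a smooth path of free Hamiltonians from $\eps h_0$ to $\eps h_1$ which is constant outside a compact set.
\end{dfn}

This is an equivalence relation. The ends of a path of regular functions, constant outside a compact set, are equivalent. So the class of $h$ depends only on its domain up to compactly supported smooth isotopy, and we write $A_0\sim A_1$.

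Let $S^1$ act on $\R\times\C^{n-1}$ by scalar multiplication on $\C^{n-1}$. The action is free away from the \textbf{axis} $\R\times0$. Let $R_1,R_2,R_3$ be thin round tubular neighbourhoods of the orbits of the points $(j-\frac12,\frac12,0,\dots,0)$, $j=1,2,3$. We call them \textbf{rings}. A domain is \textbf{marked} if it pulls back to $R_1\cup R_2\cup R_3$ under some embedding of $[0,3]\times D^{2n-2}$ in $Y$. By symmetry, the orientation of this embedding is immaterial.

\begin{thm}\label{thm:contact}
Two marked domains with the same Euler characteristic are equivalent.
\end{thm}

We will modify domains as follows. On a ball, take a non-degenerate quadratic form $q$ of index $k$, a radial bump function $b$ equal to $1$ near the centre, and a small $\delta>0$. Passing from $\{q+\delta b\leq0\}$ to $\{q-\delta b\leq0\}$ attaches a $k$-handle. This operation and its inverse are called \textbf{moves}, and the \textbf{sign} of a move is the change in Euler characteristic. A generic path of functions shows that two domains which agree outside a compact subset of an open set $U$ are related by finitely many moves and isotopies supported in $U$.

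\subsection{Invariant contact forms}
Let $N$ have dimension $2n-2$, and let $\theta$ be the coordinate on $S^1=\R/\Z$. An invariant $1$-form $u\,d\theta+\beta$ on $S^1\times N$ is contact exactly when
\[
v\wedge\Pi^{n-1}\neq0,\qquad\text{where}\quad v=u\,d\tau+du,\quad\Pi=d\tau\wedge\beta+d\beta.
\]
In that case $u$ is the contact Hamiltonian of $\partial_\theta$. Replacing $du$ and $d\beta$ by an arbitrary $1$-form and $2$-form gives a \textbf{formal solution}, which defines an invariant almost contact structure. We only consider solutions inducing a given orientation. At each point, $(v,\Pi)\mapsto v$ is then a fibre bundle over $\R^{2n-1}\setminus0$. Its fibre is connected, since it consists of the $2$-forms which are symplectic and positive on $\ker v$.

\begin{lemma}\label{lem:models}
\begin{enumerate}
\item For any quadratic form $q$ on $\R^{2n-2}$ and any $\kappa\neq0$, the form $(q+\kappa)d\theta+\lambda_{\mathrm{st}}$ is contact. Reflecting one coordinate in $\lambda_{\mathrm{st}}$ reverses its orientation.
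\item Let $\varphi$ be the polar angle of $x\in\R^2$, and let $r=|x|^2$. There is $\rho>0$ such that, with $N_{\mathrm{ot}}=\{r\leq5\pi/4\}\times D^{2n-4}(\rho)$, the contact forms
\[
-\cos r\,d\theta\pm\sin r\,d\varphi+\lambda_{\mathrm{st}}
\]
are overtwisted on $(-c,c)\times\Int N_{\mathrm{ot}}$ for every $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), Euler's identity for $q$ shows that the contact volume form is $\kappa\,d\theta\wedge(d\lambda_{\mathrm{st}})^{n-1}$.

In (2), for $n=2$ the set $\{\theta=0,\ r\leq\pi\}$ is an overtwisted disc. Applying Theorem \ref{thm:CMP} repeatedly gives a $\rho$ which works for $c=1$. For $c<1$, define smooth functions $r'$ and $f>0$ of $r$ by $r'(0)=0$ and
\[
(c\cos r',\sin r')=f\cdot(\cos r,\sin r).
\]
Then $f\leq1$, the function $r'$ is increasing, and $r'(5\pi/4)\leq5\pi/4$. The map
\[
(\theta,x,z)\mapsto\big(c\theta,\sqrt{r'/r}\,x,\sqrt f\,z\big)
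\]
embeds $(-1,1)\times N_{\mathrm{ot}}$ in $(-c,c)\times N_{\mathrm{ot}}$ and multiplies the contact form by $f$.
\end{proof}

\subsection{Round moves}
Let $V^+\subset Y$ be an open set with a free smooth circle action and connected quotient $N^+$. The action need not preserve $\xi$. A domain $A$ is \textbf{invariant} if $A\cap V^+$ is, and then $\bar A\subset N^+$ denotes the quotient. A \textbf{bubble} is a component of $\bar A$ which is a closed ball. The next proposition is the heart of the paper.

\begin{prop}\label{prop:round}
Let $A_0$ and $A_1$ be invariant domains which agree outside $V^+$. Suppose that $\bar A_1$ is obtained from $\bar A_0$ by two moves of opposite signs, supported in balls which are disjoint from each other and from some bubble. Then $A_0\sim A_1$.
\end{prop}

\begin{proof}
\emph{Step 1: two invariant contact forms.} After shrinking $N^+$, choose a path $h_s$, $s\in[0,1]$, from a defining function of $A_0$ to one of $A_1$, which descends on $V^+$ to a path $u_s$. We take it constant outside the two balls, and given on them by $u_s=q_i\pm(1-2s)\delta b$. Thus $0$ is a regular value of $u_s$, except at the centres $x_1,x_2$ when $s=\frac12$. Let $N_i$ be a small ball around $x_i$ on which $b=1$.

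A neighbourhood of the bubble can be identified with $\R^2\times\R^{2n-4}$ so that the bubble is $\{r\leq\pi/2\}\times D^{2n-4}(2\rho)$, with its corners rounded. We may therefore assume that $u_s=-\cos r$ on a copy $N_3$ of $N_{\mathrm{ot}}$.

Join $N_1$ and $N_2$ to $N_3$ by disjoint arcs, and trivialise the circle bundle near the resulting contractible set. For $s=0,1$, Lemma \ref{lem:models} gives contact forms $\alpha_s=u_sd\theta+\beta_s$ over $N_1\cup N_2\cup N_3$, inducing the orientation of $Y$ and equal over $N_3$. Since $v_s=u_sd\tau+du_s$ has no zeros for $s=0,1$, these forms extend along the arcs as formal solutions with first component $v_s$. Along an arc, the values of a $1$-form $\beta$ and of $d\beta$ can be prescribed independently. Hence both $\alpha_0$ and $\alpha_1$ extend to invariant contact forms, with Hamiltonians $u_0$ and $u_1$, on $V=S^1\times N$. Here $N$ is a ball, a thin neighbourhood of the $N_i$ and the arcs.

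\emph{Step 2: a formal path, genuine near $\partial V$.} On $N\times[0,1]$, the map $v_s$ has exactly two zeros, $(x_1,\frac12)$ and $(x_2,\frac12)$. They are non-degenerate, and have opposite signs because the moves do. We remove them by changing $v_s$ in the interior of $(N\setminus N_3)\times[0,1]$.

Lift the new path to a path of formal solutions which starts at $\alpha_0$ and is constant over $N_3$. Since $N$ retracts by deformation to $N_3$, its endpoint is homotopic to $\alpha_1$ relative to $N_3$ and with $v$ fixed. After reparametrising, we have a path $\zeta_s$ of formal solutions from $\alpha_0$ to $\alpha_1$. It is constant over $N_3$ and for $s$ near $0$ and $1$, and its first component near $\partial N$ is $v_s$.

Apply the parametric holonomic approximation theorem \cite[Theorem 3.1.2]{EMi} along $\partial N$ to the $\beta$-component, leaving $u_s$ unchanged. It gives diffeomorphisms $f_s$ supported near $\partial N$, with $f_0=f_1=\mathrm{id}$, and a $C^0$-small change of $\zeta_s$ which makes it genuine near $f_s(\partial N)$. Pull back both $\zeta_s$ and $h_s$ by $\mathrm{id}\times f_s$. Now $\zeta_s$ is given near $\partial V$ by an invariant contact form $\alpha_s$ with $\alpha_s(\partial_\theta)=h_s$, and $h_s$ is regular outside $\Int V$.

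\emph{Step 3: extension to $Y$.} After moving all our data by a smooth isotopy, we may assume that $V$ is disjoint from an overtwisted ball $B$ of $\xi$. Let $K=Y$ in the closed case. In the periodic case, let $K$ be a large ball containing $B$, $V$ and the region where $h_s$ varies.

The space of linear almost contact structures with a given orientation is homotopy equivalent to $SO(2n)/U(n)$, which is simply connected. As $V$ retracts to a circle, $\zeta_0$ is homotopic to $\xi|_V$. So $\zeta_s$ extends to a path of almost contact structures on $Y$, equal to $\xi$ on $B$ and outside $K$, such that $\zeta_0$ is homotopic to $\xi$ relative to these sets. By Theorem \ref{thm:BEM}, applied to $\Int K\setminus V$, we may assume that $\zeta_s$ is genuine outside $\Int V$. Extend $\alpha_s$ to a contact form for it there, equal to $\alpha$ outside $K$. Now $\zeta_0$ and $\zeta_1$ are contact structures on all of $Y$. By Theorem \ref{thm:BEM}, $\zeta_0$ is isotopic to $\xi$ with support in $K$.

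Let $\Phi^s_t$ be the flow of the vector field which is $\partial_\theta$ on $V$, and is the contact vector field of $h_s$ with respect to $\alpha_s$ elsewhere. It preserves $V$ and $\zeta_s$. By Lemma \ref{lem:slow}, if $p$ is a large integer and $0<t\leq1/p$, then the lift \eqref{eq:lift} of $\Phi^s_t$ has no fixed point over $Y\setminus V$. On $V$, the map $\Phi^s_t$ itself has no fixed point. Note that all choices so far were made before $p$.

\emph{Step 4: the quotient by $\Z/p$.} The path $\zeta_s$ descends to $V/(\Z/p)$. It is genuine near the boundary and for $s=0,1$. Over $N_3$ it is constant, and it is overtwisted there by Lemma \ref{lem:models}(2). Apply Theorem \ref{thm:BEM} in the quotient and lift the result. We obtain a homotopy $\zeta_s^a$, $a\in[0,1]$, from a path of contact structures $\xi_s=\zeta_s^0$ on $Y$ to $\zeta_s=\zeta_s^1$. This homotopy is supported in $\Int V$, is trivial for $s=0,1$, and is invariant under $\Phi^s_{1/p}$. In particular, $\Phi^s_{1/p}$ is a contactomorphism of $\xi_s$.

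\emph{Step 5: making the isotopies contact.} For $(s,t)\in[0,1]^2$, let $\xi_{s,t}=(\Phi^s_{t/p})_*\xi_s$. This equals $\xi_s$ outside $V$ and on the boundary of the square. The path $a\mapsto(\Phi^s_{t/p})_*\zeta^a_s$, followed by $a\mapsto\zeta_s^{1-a}$, is a formal homotopy from $\xi_{s,t}$ to $\xi_s$. On the boundary of the square it is a path followed by its reverse, so we can deform it to be constant there. It is constant outside $V$, in particular on $B$.

Theorem \ref{thm:BEM}, with $Q=[0,1]^3$ and $U=\Int K$, makes this homotopy genuine. Gray stability gives diffeomorphisms $G_{s,t}$, supported in $K$ and equal to the identity on the boundary of the square, with $(G_{s,t})_*\xi_{s,t}=\xi_s$. Then
\[
\psi^s_t=G_{s,t}\circ\Phi^s_{t/p}
\]
is a contact isotopy of $\xi_s$. It is homotopic to $\Phi^s_{t/p}$ with fixed ends, so it is free by Step 3. For $s=0,1$ it is the flow of $h_s/p$ with respect to $\alpha_s$.

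\emph{Step 6: conclusion.} Choose a path of diffeomorphisms $F_s$, isotopic to the identity with support in $K$, such that $(F_s)_*\xi_s=\xi$. The isotopies $F_s\psi^s_tF_s^{-1}$ give a path of free Hamiltonians for $\xi$, equal to $h_0/p$ outside $K$. Its ends are $h_0'/p$ and $h_1'/p$, where $h_i'$ is regular with domain $F_i(A_i)$. Moreover $ch_i'$ is free for $0<c\leq1/p$. We may thus decrease $c$ until it is very small, and then deform $h_i'$ to $h_i$ through regular functions. For every small $\eps\leq1/p$, this gives a path of free Hamiltonians from $\eps h_0$ to $\eps h_1$. Outside $K$ it equals $c(s)h_0$, where $0<c(s)\leq1/p$ and $c(0)=c(1)=\eps$.

This settles the closed case. In the periodic case, fix a compactly supported function $\gamma\colon Y\to[0,1]$, independent of $p$ and equal to $1$ within distance $2$ of $K$. Outside $K$, replace $c(s)h_0$ by the regular function $(c(s)\gamma+\eps(1-\gamma))h_0$. For large $p$, orbits starting within distance $1$ of $K$ are unchanged, and Lemma \ref{lem:slow} applies to all the others. The new path is therefore free, and it is constant outside a compact set.
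\end{proof}

\begin{cor}\label{cor:round}
Let $A_0$ and $A_1$ be invariant domains which agree outside a compact subset of $V^+$. If $\bar A_0$ and $\bar A_1$ have two bubbles in common and have the same Euler characteristic, then $A_0\sim A_1$.
\end{cor}

\begin{proof}
Relate $\bar A_0$ to $\bar A_1$ by isotopies and moves away from the two bubbles. Accompany each move by one of the opposite sign: either create a small ball next to the second bubble (sign $+1$), or remove a small ball from its interior (sign $-1$). Proposition \ref{prop:round} applies at each step, using the first bubble. At the end there are as many new balls as holes, and we remove them in pairs in the same way.
\end{proof}

\subsection{Arbitrary moves}
Let $A$ be a marked domain, and let $\Omega\subset Y$ be the part $[0,2]\times D^{2n-2}$ of the marking, which contains $R_1$ and $R_2$. For integers $e\geq0$ and $d$, choose an invariant domain $E_{e,d}\subset\Int\Omega$ disjoint from these rings, with $\chi(E_{e,d}/S^1)=d$. We take it to consist of $e$ round balls centred on the axis, together with components which miss the axis. Every $d$ can be realised, using in the quotient balls and balls with holes. Take $E_{0,0}=\emptyset$, and put
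\[
A[e,d]=A\cup E_{e,d},\qquad w_k=(-1)^k\big(1-\lfloor k/2\rfloor\big).
\]

\begin{lemma}\label{lem:move}
If $A'$ is obtained from $A$ by attaching a $k$-handle outside $\Omega$, then
\[
A[e,d]\sim A'[e-(-1)^k,\,d-w_k]
\]
whenever $e\geq0$ and $e-(-1)^k\geq0$.
\end{lemma}

\begin{proof}
Let $j=\lfloor k/2\rfloor$. Since $\dim Y$ is odd, the quadratic form of the move can be written as
\[
q=(-1)^ky^2-|z'|^2+|z''|^2,\qquad(y,z',z'')\in\R\times\C^j\times\C^{n-1-j}.
\]
So the move is invariant under the circle action. It changes the number of boundary points of the domain on the axis by $2(-1)^k$. Up to equivariant homotopy it attaches the cell $\C^j$ or $\R\times\C^j$. The space $\C^j/S^1$ is the union of a point and $\R\times\C P^{j-1}$, so its compactly supported Euler characteristic is $1-j$. Hence the move changes the Euler characteristic of the quotient by $w_k$.

Join the axis of the move to the axis of $\Omega$ by an arc transverse to $\partial A$. The ball of the move, a thin tube around the arc, and $\Omega$ together form an embedded copy of an invariant ball $\Theta\subset\R\times\C^{n-1}$, in which $A$ and $A'$ are invariant. To match orientations, conjugate one complex coordinate of the move if necessary.

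The two domains in the statement agree near $\partial\Theta$. They have the same number of boundary points on the axis, and their quotients in $\Theta/S^1$ have the same Euler characteristic. Their boundaries are transverse to the axis by invariance. So an equivariant isotopy, supported near the axis and in $\Int\Theta$, makes them agree near the axis. Now apply Corollary \ref{cor:round}, with $V^+$ the complement of the axis in $\Int\Theta$ and with the bubbles $\bar R_1$ and $\bar R_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
After an isotopy, the two domains $A_0$ and $A_1$ have the same marking. Relate them by isotopies and moves outside the marking. Begin this sequence by attaching many $1$-handles near $R_3$, and end it by removing them. Then the Euler characteristic never exceeds $\chi(A_0)=\chi(A_1)$, so Lemma \ref{lem:move} applies at each step. It gives
\[
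A_0=A_0[0,0]\sim A_1[0,-w],
\]
where $w$ is the sum of the $w_k$ over handles attached, minus the sum over handles removed.

We may append to the sequence a $1$-handle and a cancelling $2$-handle near $R_3$, or the same two moves in reverse. In both cases the Euler characteristic drops by one and then recovers, and the final domain is isotopic to $A_1$. But $w$ changes by $\pm(w_1+w_2)=\mp1$. We can therefore arrange that $w=0$.
\end{proof}

\section{Hamiltonian isotopies with few fixed points}

We now construct Hamiltonians on the blocks from which $M$ will be assembled.

\subsection{Solid tori}

\begin{prop}\label{prop:tori}
For every large $c$, the solid torus $S^1\times D^{2n-1}$ has a block structure with overtwisted convex boundary, whose Lee class has period $c$ on the core, and whose completion carries a Hamiltonian isotopy without fixed points at time one. Far out on the end, the Hamiltonian is $\eps_0e^\tau h$. Here $\{h\leq0\}$ is marked and has Euler characteristic $0$, and $\eps h$ is free for $0<\eps\leq\eps_0$. The same holds with concave boundary.
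\end{prop}

\begin{proof}
Let $Y=\R^{2n-1}$ and $\delta_a(y)=ay$, with $a=\frac12$ in the convex case and $a=2$ in the concave case. A constant almost contact structure on $Y$ is invariant under $\delta_a$. Homotope it to an overtwisted contact structure on $Y'=(Y\setminus0)/\delta_a\cong S^1\times S^{2n-2}$. Lift this homotopy near infinity, and extend it over $Y$ by Theorem \ref{thm:BEM}. We obtain an overtwisted $\xi=\ker\alpha$ on $Y$, with $\alpha$ periodic near infinity.

Both $\xi$ and $(\delta_a)_*\xi$ are homotopic to the constant structure, by homotopies which agree near infinity. So they are formally homotopic with compact support, and hence isotopic with compact support. Thus $\delta_a$ is isotopic, with compact support, to a contactomorphism $\mu$ of $\xi$. Write $\mu^*\alpha=e^g\alpha$; the function $g$ has compact support.

Let $h$ be a regular function, periodic near infinity, whose domain consists of the three rings of a marking in $\{1<|y|<2\}$ and their images under $\delta_2^j$, $j\geq1$. The function $\mu_*h=(e^gh)\circ\mu^{-1}$ agrees with $h$ near infinity. Its domain is also a marked union of solid tori, so $h\sim\mu_*h$ by Theorem \ref{thm:contact}. Fix a small $\eps_0$ and a path $k^s$ of free Hamiltonians from $\eps_0h$ to $\eps_0\mu_*h$. Take it constant for $s\leq0$, for $s\geq1$, and outside a compact set.

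For large $c$, let $\widehat T$ be the quotient of $\R\times Y$ by
\[
G(\tau,y)=(\tau+c-g(y),\mu(y)).
\]
Since $G^*(e^\tau\alpha)=e^c\,e^\tau\alpha$, the quotient is an exact LCS manifold with Lee period $c$. For large $|y|$, put $\varphi=\log|y|/\log a$ and $\tau'=\tau-c\varphi$. Then $\tau'$ is $G$-invariant and $e^\tau\alpha=e^{c\varphi}e^{\tau'}\alpha$. So the end of $\widehat T$ is an end of $SY'$, with $\eta=c\,d\varphi$. It is the positive end if $a=\frac12$ and the negative end if $a=2$. Cutting it off leaves a solid torus, because $\mu$ is isotopic to $\delta_a$ with compact support.

On $-c/4<\tau<5c/4$, define $\wt H=e^\tau k^{3\tau/c-1}$. It satisfies $G^*\wt H=e^c\wt H$ where both sides are defined, so it determines a Hamiltonian on $\widehat T$. This Hamiltonian is $\eps_0e^{\tau'}h$ on the end. By Lemma \ref{lem:neck}, for large $c$ no orbit of $\wt H$ closes up at time one, and $\tau$ varies along orbits by much less than $c$. Hence no orbit closes up in the quotient. The same argument shows that $\eps h$ is free on $Y'$ for $0<\eps\leq\eps_0$. Finally, the domain of $h$ in $Y'$ consists of three rings.
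\end{proof}

\subsection{Cobordisms}
For a homogeneous function on a cobordism, we write $A_-$ and $A_+$ for the domains it induces on the concave and convex boundary.

\begin{lemma}\label{lem:handle}
Let $W$ be a block which is an elementary cobordism of index $k$, with $1\leq k\leq2n-1$, from its concave boundary $Y_-$ to its convex boundary $Y_+$. For any $m\in\Z$ there is a homogeneous function $H$ without critical points such that $A_\pm$ are marked, $\chi(A_-)=m$ and $\chi(A_+)=m+(-1)^k$.
\end{lemma}

\begin{proof}
Choose a gradient-like vector field $Z'$ which is the Liouville field near $\partial W$ and has a single zero. Near that zero we take $\eta=0$ and
\[
Z'=\sum_{i=1}^{2n-k}x_i\partial_{x_i}-\sum_{j=1}^ky_j\partial_{y_j}.
\]
We solve the equation $d_\eta H(Z')=H$, which is a linear ODE along the flow lines. Near the zero, $H=x_1$ is a solution. Transporting it gives a solution near the stable and unstable discs, and in particular a regular function near the attaching sphere in $Y_-$. Extend the latter to a regular function on $Y_-$. By adding components to its domain in a small ball, make the domain marked away from the attaching sphere, with Euler characteristic $m$. Transport now defines a smooth homogeneous solution $H$ on all of $W$, and carries the marking to $Y_+$.

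Where $H\neq0$ we have $d_\eta H(Z')\neq0$. On $\{H=0\}$ we have $dH\neq0$, since this condition is preserved by transport. So $H$ has no critical points. The hypersurface $\{H=0\}$ is a cobordism from $\partial A_-$ to $\partial A_+$ with one critical point, of index $k$. Hence $\chi(\partial A_+)=\chi(\partial A_-)+2(-1)^k$. Finally, $\chi(\partial A_\pm)=2\chi(A_\pm)$ because $A_\pm$ have odd dimension.
\end{proof}

\begin{lemma}\label{lem:last}
Let $Y$ be closed and let $m\in\Z$. There is a function on $SY$, homogeneous at both ends, such that $A_\pm$ are marked, $\chi(A_-)=m$ and $\chi(A_+)=0$, and which has exactly $|m|$ critical points, all non-degenerate. If $m\neq0$, there is also such a function with exactly one, possibly degenerate, critical point.
\end{lemma}

\begin{proof}
Choose $g\colon Y\to\R$ whose critical points on the zero level are isolated points $y_i$, at which the indices of $\nabla g$ add up to $-m$. We can use $|m|$ non-degenerate points. For $m\neq0$ we can instead use a single point, since $\operatorname{Re}(x_1+ix_2)^j\pm x_3^2+x_4^2+\dots$ has index $\pm(1-j)$ for $j\geq2$.

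Choose the gauge so that $\eta=0$ near the $y_i$, and let $b$ be a bump function equal to $1$ near them. Let $\sigma(\tau)$ equal $-1$ for $\tau\ll0$ and $1$ for $\tau\gg0$. We take it to vary slowly, so that $\sigma+\sigma'$ has a single zero, which is simple. For small $\delta>0$, put
\[
H=e^\tau(g-\delta\sigma(\tau)b).
\]
Critical points of $H$ can only lie over small neighbourhoods of the $y_i$. There they are given by $y=y_i$ and $\sigma+\sigma'=0$, and they are non-degenerate if the $y_i$ are. By Poincar\'e--Hopf, $\chi(A_+)-\chi(A_-)=-m$. Adding components to $\{g\leq0\}$ away from the $y_i$ provides the markings and makes $\chi(A_+)=0$.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\lee\neq0$, there are two disjoint embedded loops on which $\lee$ takes values as large as we like. Identify tubular neighbourhoods $T_-$ and $T_+$ of them with the convex and concave blocks of Proposition \ref{prop:tori}, respecting the orientation of $\omega_0$. Choose $\eta$ representing $\lee$ and extending the Lee forms of these blocks. As $SO(2n)/U(n)$ is simply connected, we can homotope $\omega_0$ to agree with their LCS forms.

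The rest of $M$ is a connected cobordism from $Y_0=\partial T_-$ to $Y_r=\partial T_+$. Cut it along hypersurfaces $Y_i$ into elementary cobordisms $W_1,\dots,W_r$, of indices $1\leq k_1\leq\dots\leq k_r\leq2n-1$. All the $Y_i$ are then connected, and $\sum_i(-1)^{k_i}=\chi(M)$. By Theorem \ref{thm:BEM}, after a further homotopy $\omega_0$ induces an overtwisted contact structure on each $Y_i$. Theorem \ref{thm:BM} makes each $W_i$ a block.

On $W_i$, take the function of Lemma \ref{lem:handle} with $m=\sum_{j<i}(-1)^{k_j}$. Between $W_r$ and $T_+$, insert a piece of $SY_r$ carrying a function from Lemma \ref{lem:last} with $m=\chi(M)$. Multiply all these functions by a small $\eps>0$. By Lemma \ref{lem:slow}, the fixed points of their time-one maps on the completed blocks are exactly the critical points from Lemma \ref{lem:last}, and non-degeneracy is preserved. On $T_\pm$, take the Hamiltonians of Proposition \ref{prop:tori}.

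Along each hypersurface where two blocks meet, the two domains are marked and have the same Euler characteristic. By Theorem \ref{thm:contact}, for small $\eps$ the two contact Hamiltonians there are joined by a path of free Hamiltonians. At $T_\pm$ we first decrease $\eps_0$ to $\eps$.

Insert a long piece of the twisted symplectisation between the two blocks. Give it the Hamiltonian of Lemma \ref{lem:neck}, with long homogeneous stretches at both ends. For the pieces to match, we multiply the Liouville form and the Hamiltonian on the upper side by the same positive constant. This is possible because the hypersurface separates, and it changes neither $\eta$ nor the dynamics.

The result is an exact LCS structure on $M$ with Lee class $\lee$, homotopic to $\omega_0$. Every time-one orbit is an orbit of one completed block or of one neck, since $\tau$ varies along orbits by a bounded amount. The necks contribute no fixed points, by Lemma \ref{lem:neck}. The two choices in Lemma \ref{lem:last} thus give (1) and (2). They do so on the same LCS structure if the necks are long enough for both.
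\end{proof}

\section{Fillable LCS manifolds}\label{sec:fillable}

\begin{proof}[Proof of Theorem \ref{thm:fillable}]
Let $\wt M$ be the infinite cyclic cover defined by $\lee$, with deck generator $g$, and let $\vartheta$ be a primitive of $\eta$ on it. Then $\wt\omega=e^\vartheta\omega$ is symplectic, and $g^*\wt\omega=e^c\wt\omega$ for some $c>0$. The isotopy lifts to the Hamiltonian flow of $\wt H=e^\vartheta H$, which commutes with $g$. The fixed points of the lifted time-one map are the lifts of the points of $\Fix_0(\phi)$.

The lifts of $Y$ cut $\wt M$ into compact pieces $W_j=g^jW_0$. Each time-one orbit meets a bounded number of them. With $X_\pm$ as in Definition \ref{dfn:fillable}, form the closed symplectic manifold
\[
X_N=X_-\cup W_0\cup\dots\cup W_{N-1}\cup X_+,
\]
where the form on $X_+$ is multiplied by $e^{Nc}$.

On $X_-\cup\bigcup_{j\geq0}W_j$, choose a Hamiltonian $K^-$ equal to $\wt H$ on the $W_j$ with $j\geq1$. After a generic perturbation in the interior $O$ of $X_-\cup W_0\cup W_1$, every $1$-periodic orbit which meets $O$ is non-degenerate. The other $1$-periodic orbits are orbits of $\wt H$, and are non-degenerate by hypothesis. The orbits meeting $O$ stay in a compact set, so there are finitely many. Construct $K^+$ on $\bigcup_{j<0}W_j\cup X_+$ in the same way.

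For large $N$, the functions $K^-$ and $e^{Nc}K^+\circ g^{-N}$ patch together to a non-degenerate Hamiltonian on $X_N$. It has at most $N\cdot\#\Fix_0(\phi)+C$ fixed points, with $C$ independent of $N$. The Arnold inequality \cite{FO,LT} gives
\begin{equation}\label{eq:arnold}
N\cdot\#\Fix_0(\phi)+C\geq\dim H_*(X_N;\Q).
\end{equation}

Let $M_N=\wt M/g^N$. Both $M_N$ and $X_N$ are obtained from $W_0\cup\dots\cup W_{N-1}$ by attaching pieces whose topology does not depend on $N$. So their total Betti numbers differ by a bounded amount. The module $H_*(\wt M;\Q)$ is finitely generated over the principal ideal domain $\Q[g^{\pm1}]$, and its rank is $\Nov(\lee)$. By the Wang sequence, $H_*(M_N;\Q)$ contains its quotient by $g^N-1$, which has dimension at least $N\cdot\Nov(\lee)$. Divide \eqref{eq:arnold} by $N$ and let $N\to\infty$.
\end{proof}

\section{Examples.}\label{sec:examples}

\subsection{Two LCS structures with the same formal data.}
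The standard symplectic form makes the Hopf manifold $(\C^3\setminus0)/(z\sim2z)$ an LCS manifold. It is fillable, with $Y$ the unit sphere, and both its Euler characteristic and its Novikov homology vanish. In a Darboux ball disjoint from $Y$, blow up two points. Then blow up a smooth quartic curve, of genus $3$, in one of the exceptional planes. The resulting LCS manifold $M$ is still fillable. Each point adds two even homology classes, and the curve adds two even and six odd classes. Hence
\[
\chi(M)=0,\qquad\Nov(\lee)=12.
\]
By Theorem \ref{thm:fillable}, every non-degenerate Hamiltonian diffeomorphism of $M$ has at least $12$ fixed points.

By Theorem \ref{thm:main} and Remark \ref{rem:class}, $M$ has a second LCS structure with the same Lee class, twisted cohomology class and homotopy class, which admits a Hamiltonian diffeomorphism without fixed points. The two structures are therefore not isomorphic.

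\subsection{Displacing the diagonal.}
Let $M$ and $\phi_t$ be as in Corollary \ref{cor:false}. By \cite[Theorems 1.5 and 1.6]{CS}, the graphs of $\phi_t$ form a Hamiltonian isotopy of the diagonal $\Delta\subset M\boxplus M$, and the intersections of the last graph with $\Delta$ correspond to the points of $\Fix_0(\phi)$. So the Lagrangian $\Delta$ is displaceable, although its Novikov homology can have arbitrarily large rank. The intersection estimate of \cite{CM}, which holds in a neighbourhood of $\Delta$, does not extend to the whole product. When $M$ is fillable, Theorem \ref{thm:fillable} shows that it does hold for all graphs of Hamiltonian diffeomorphisms transverse to $\Delta$.

\begin{thebibliography}{99}

\bibitem{ABW} P. Albers, B. Bramham and C. Wendl, On nonseparating contact hypersurfaces in symplectic 4-manifolds, \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem{AA} S. Allais and M.-C. Arnaud, The dynamics of conformal Hamiltonian flows: dissipativity and conservativity, \emph{Rev. Mat. Iberoam.} 40 (2024).

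\bibitem{As} D. Asimov, Round handles and non-singular Morse--Smale flows, \emph{Ann. of Math.} 102 (1975).

\bibitem{BCS} M. Bertelson, P. Chakravarthy and S. Sandon, Non-squeezing and other global rigidity results in locally conformal symplectic geometry, arXiv:2511.16329.

\bibitem{BM} M. Bertelson and G. Meigniez, Conformal symplectic structures, foliations and contact structures, \emph{J. Symplectic Geom.}; arXiv:2107.08839.

\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, Existence and classification of overtwisted contact structures in all dimensions, \emph{Acta Math.} 215 (2015).

\bibitem{Ca} D. Cant, Contactomorphisms of the sphere without translated points, \emph{J. Fixed Point Theory Appl.}

\bibitem{CMP} R. Casals, E. Murphy and F. Presas, Geometric criteria for overtwistedness, \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem{CM} B. Chantraine and E. Murphy, Conformal symplectic geometry of cotangent bundles, \emph{J. Symplectic Geom.} 17 (2019).

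\bibitem{CS} B. Chantraine and K. Sackel, Products of locally conformal symplectic manifolds, arXiv:2401.14918.

\bibitem{CE} J. Conway and J. B. Etnyre, Contact surgery and symplectic caps, \emph{Bull. Lond. Math. Soc.} 52 (2020).

\bibitem{Cu} A. Currier, Morse--Novikov homology and $\beta$-critical points, arXiv:2501.17809.

\bibitem{EMi} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{EMu} Y. Eliashberg and E. Murphy, Making cobordisms symplectic, \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov--Witten invariant, \emph{Topology} 38 (1999).

\bibitem{Gi} E. Giroux, Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface, \emph{Comment. Math. Helv.} 76 (2001).

\bibitem{JY} H. Jiao and H. Yuan, Hamiltonian diffeomorphisms with one or two fixed points, arXiv:2612.09909.

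\bibitem{La} O. Lazarev, Maximal contact and symplectic structures, \emph{J. Topol.} 13 (2020).

\bibitem{LT} G. Liu and G. Tian, Floer homology and Arnold conjecture, \emph{J. Differential Geom.} 49 (1998).

\bibitem{Yo} J. A. Yorke, Periods of periodic solutions and the Lipschitz constant, \emph{Proc. Amer. Math. Soc.} 22 (1969).

\end{thebibliography}

\end{document}
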